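\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\sm{\setminus}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}

\title{Essential edges in triangle transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krivelevich showed that the least size $\tau$ of a set of edges meeting every triangle of a graph is at most twice its fractional relaxation $\tau^*$. Chapuy, DeVos, McDonald, Mohar and Scheide sharpened this to $\tau\le 2\tau^*-\sqrt{\tau^*/6}+1$, allowing integer edge weights. We give a short, self-contained proof of the stronger inequality $\tau\le 2\tau^*-\frac12\sqrt{\tau^*}+\frac34$. It uses neither linear programming duality nor Edwards' bound on maximum cuts. Together with the known estimates for the Ramsey numbers $r(3,k)$, the same argument shows that the best possible correction term has order $\sqrt{\tau^*\ln\tau^*}$.
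\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph and $w\colon E\to\mathbb Z_+$ gives each edge a nonnegative integer weight. We identify a triangle with its set of edges. A \emph{transversal} is a set of edges intersecting all triangles, and a \emph{fractional transversal} is a function $y\colon E\to\mathbb R_+$ whose sum on each triangle is at least~$1$. Put
\begin{align*}
\tau_w(G)&=\min\{w(R): R \mbox{ is a transversal}\},\\
\tau_w^*(G)&=\min\{\textstyle\sum_{e}w(e)y(e): y \mbox{ is a fractional transversal}\}.
\end{align*}
A \emph{fractional packing} assigns nonnegative values to the triangles so that those through any edge $e$ receive at most $w(e)$ in all. Its largest possible total is $\nu_w^*(G)$, or $\nu_w(G)$ if the values must be integers. By duality, $\nu_w^*(G)=\tau_w^*(G)$. The subscript is omitted when all weights equal~$1$.

Interest in these parameters comes from a problem posed in 1981.

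\begin{conjecture}[Tuza, see \cite{Tuza}]
Every graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conjecture}

Haxell \cite{Hax} proved the inequality with $66/23$ in place of $2$, and a recent preprint \cite{Third} obtains $8/3$. Krivelevich \cite{Kri} proved the two relaxations $\tau\le2\tau^*$ and $\tau^*\le2\nu$, and asked whether the first is tight. Its factor $2$ cannot be lowered \cite{KLN}. Nevertheless, Chapuy, DeVos, McDonald, Mohar and Scheide showed that a term of smaller order can always be saved.

\begin{theorem}[Chapuy et al.\ \cite{CDMMS}]\label{thm:old}
For all $G$ and $w$,
\[\tau_w(G)\le 2\tau_w^*(G)-\sqrt{\tau_w^*(G)/6}+1.\]
\end{theorem}

Theirs is the only earlier proof we know. It takes optimal solutions of both linear programs, sorts the edges and the tight triangles into five classes each, and relates the classes by complementary slackness. One class of edges is handled with Edwards' theorem on large cuts, a second with a large independent set in a triangle-free graph, and a third by perturbing the optimal solution.

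Our aim is a simpler proof. It gives a bound that is stronger for every value of $\tau_w^*$.

\begin{theorem}\label{thm:main}
For all $G$ and $w$,
\[\tau_w(G)\le 2\tau_w^*(G)-\tfrac12\sqrt{\tau_w^*(G)}+\tfrac34.\]
\end{theorem}

The idea is to count the \emph{essential} edges of a transversal, those which cannot be dropped from it. An induction shows that a nearly optimal transversal consists mostly of essential edges. On the other hand, random rounding gives a transversal of weight at most about $2\tau_w^*$ whose essential edges weigh much less than $2\tau_w^*$, unless the transversal is already light enough. Section~\ref{sec:main} carries this out without appeal to any outside result.

Both steps have precedents. Rounding by thresholds of fixed sum goes back to Lov\'asz's theorem on covers of $r$-partite hypergraphs (see \cite{AHK}), and cuts already appear in \cite{Kri}. Our rounding is closest to that of Cooper, Grzesik, Kabela and Kr\'al' \cite{CGKK} for directed triangles. They use a random bipartition, with one threshold inside the parts and a complementary one across, and analyse three pairs of thresholds by complementary slackness. We draw the thresholds uniformly and keep track of essential edges. The induction is modelled on the Erd\H{o}s--Szekeres bound for $r(3,k)$ \cite{ES}, and it rests on the observation that makes the auxiliary graph of \cite{CDMMS} triangle-free.

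An example in \cite{CDMMS} shows that the saving can be as small as $O(\sqrt{\tau^*\ln\tau^*})$. The authors note that stronger Ramsey estimates would not improve their bound. In our proof they do, and in Section~\ref{sec:log} they close the gap.

\begin{theorem}\label{thm:log}
There is a constant $c>0$ such that, whenever $\tau_w^*(G)\ge1$,
\[\tau_w(G)\le 2\tau_w^*(G)-c\sqrt{\tau_w^*(G)\ln\tau_w^*(G)}.\]
\end{theorem}

In \cite{CDMMS}, Theorem~\ref{thm:old} is stated together with the inequality $\tau_w^*\le2\nu_w$, for whose proof the reader is referred to \cite{Kri}. For completeness, Section~\ref{sec:nu} derives that inequality by an argument of Wang \cite{Wang}.

\section{Comparing $\tau_w$ and $\tau_w^*$}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}. Write $\tau=\tau_w(G)$ and $\tau^*=\tau_w^*(G)$. Deleting an edge of weight $0$ changes neither number, so we assume that all weights are at least~$1$.

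Let $R$ be a transversal. Its \emph{excess} is the nonnegative integer $w(R)-\tau$. An edge $e\in R$ is \emph{essential} if some triangle meets $R$ in $e$ alone, and $R^\circ$ denotes the set of essential edges. We need one lower and one upper bound involving $w(R^\circ)$.

\begin{lemma}\label{lem:many}
If $R$ is a transversal of excess $g$, then $w(R^\circ)\ge\tau-g(g+1)/2$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $R^\circ=R$, there is nothing to prove. Otherwise choose $uv\in R\sm R^\circ$. Then $Q=R\sm\{uv\}$ is a transversal of excess at most $g-1$. Let $N=Q^\circ\sm R^\circ$. For each $e\in N$, some triangle meets $R$ in exactly $e$ and $uv$. So $e$ is either an edge $ux$ with $vx\in E\sm R$, or an edge $vx$ with $ux\in E\sm R$.

Suppose that a triangle avoids $R\sm N$. It meets $R$, and no edge of $N$ is essential in $R$, so it has two edges in $N$. These cannot be $ux$ and $vx$, so by symmetry they are $ux$ and $ux'$. The third edge $xx'$ is not in $N$, and hence not in $R$. But then the triangle $vxx'$ avoids $R$, which is impossible.

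Thus $R\sm N$ is a transversal, and so $w(N)\le g$. By induction,
\[w(R^\circ)\ge w(Q^\circ)-w(N)\ge\tau-\frac{(g-1)g}{2}-g=\tau-\frac{g(g+1)}2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:few}
For every real $m\ge0$ there is a transversal $R$ with
\[m\,w(R)+2\,w(R^\circ)\le(2m+3)\,\tau^*.\]
\end{lemma}

\begin{proof}
Let $y$ be an optimal fractional transversal, and put $h=\frac{m+1}{2m+3}<\frac12$. Colour the vertices with two colours uniformly at random, and independently choose $\theta$ uniformly in $[0,h/2]$. Give an edge $e$ the threshold $t(e)=\theta$ if its ends have the same colour, and $t(e)=h-\theta$ otherwise. Then $t(e)$ is uniform on $[0,h]$. Let
\[R=\{e\in E: y(e)>t(e)\}.\]

Consider an edge $e$ of a triangle whose other two edges are outside $R$. If the ends of $e$ have different colours, then the thresholds of those two edges sum to $h$. If not, they sum to at most $2(h-\theta)<1-2t(e)$. Since $y$ sums to at least $1$ on the triangle,
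\begin{equation}\label{eq:alt}
y(e)\ge1-h\qquad\mbox{or}\qquad y(e)>2t(e).
\end{equation}
In either case $e\in R$. So $R$ is a transversal, and all its essential edges satisfy \eqref{eq:alt}.

We claim that every edge $e$ satisfies
\[m\Pr(e\in R)+2\Pr(e\in R^\circ)\le(2m+3)\,y(e).\]
If $y(e)\ge1-h$, then the right side is at least $m+2$. If $y(e)<1-h$, then $\Pr(e\in R)\le y(e)/h$ and, by \eqref{eq:alt}, $\Pr(e\in R^\circ)\le y(e)/(2h)$. The left side is then at most $(m+1)y(e)/h=(2m+3)y(e)$, as claimed. Multiplying by $w(e)$ and summing shows that the inequality of the lemma holds in expectation, and so it holds for some outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil\sqrt{2\tau}\,\rceil$, take $R$ from Lemma~\ref{lem:few}, and let $g$ be its excess. Then
\begin{equation}\label{eq:lin}
2\tau\le 2\,w(R^\circ)+mg.
\end{equation}
Indeed, this follows from Lemma~\ref{lem:many} if $g+1\le m$, and otherwise $mg\ge m^2\ge2\tau$. Adding $m\tau$ to both sides gives $(m+2)\tau\le 2w(R^\circ)+m\,w(R)\le(2m+3)\tau^*$, that is,
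\begin{equation}\label{eq:gap}
2\tau^*-\tau\ge\frac{\tau^*}{m+2}.
\end{equation}
In particular $\tau\le2\tau^*$, so $m\le2\sqrt{\tau^*}+1$ and
\[2\tau^*-\tau\ge\frac{\tau^*}{2\sqrt{\tau^*}+3}\ge\frac{\tau^*-9/4}{2\sqrt{\tau^*}+3}=\frac{\sqrt{\tau^*}}2-\frac34.\qedhere\]
\end{proof}

\section{The logarithmic factor}\label{sec:log}

To obtain Theorem~\ref{thm:log}, we keep Lemma~\ref{lem:few} and prove \eqref{eq:lin} with a smaller $m$. For $x\ge1$ let $\varphi(x)=\sqrt{x/(1+\ln x)}$. This function is increasing, and $\varphi(1)=1$. We use the bound $r(3,k)=O(k^2/\ln k)$ in the following form.

\begin{theorem}[Ajtai, Koml\'os and Szemer\'edi \cite{AKS}]\label{thm:aks}
There is a constant $c_0>0$ such that every triangle-free graph on $n\ge1$ vertices has an independent set of size at least $c_0n/\varphi(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We keep the notation of Section~\ref{sec:main}, with $\tau\ge\tau^*\ge1$. Let $m=4\varphi(\tau)/c_0$, take $R$ from Lemma~\ref{lem:few}, and let $g$ be its excess. With $d=\tau-w(R^\circ)$, inequality \eqref{eq:lin} reads $2d\le mg$. In proving it we may assume that $1\le d\le\tau$.

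Form a graph $H$ whose vertex set consists of $w(e)$ copies of each $e\in R\sm R^\circ$. Copies of distinct edges are adjacent when these edges lie in a triangle whose third edge is outside $R$, and there are no other adjacencies. A triangle of $H$ would come from three edges of $R$ that pairwise share an end, and so form a triangle or a star in $G$. The definition of adjacency excludes a triangle, and the leaves of a star would span a triangle avoiding $R$. Hence $H$ is triangle-free.

As $H$ has at least $d$ vertices, we may apply Theorem~\ref{thm:aks} to $d$ of them. The resulting independent set comes from a set $I\subseteq R\sm R^\circ$ with $w(I)\ge c_0d/\varphi(d)\ge c_0d/\varphi(\tau)$. A random cut shows that some bipartite $J\subseteq I$ has $w(J)\ge w(I)/2$.

No triangle $T$ has $T\cap R\subseteq J$. Indeed, $T\cap R$ is nonempty; it cannot have one edge since $J\cap R^\circ=\emptyset$, two by independence, or three since $J$ is bipartite. So $R\sm J$ is a transversal, and $g\ge w(J)\ge 2d/m$.

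This proves \eqref{eq:lin}, and \eqref{eq:gap} follows as before. Finally, $\varphi(\tau)\le\varphi(2\tau^*)\le\sqrt2\,\varphi(\tau^*)$, so $m+2\le(2+4\sqrt2/c_0)\,\varphi(\tau^*)$. The theorem follows with $c=(2+4\sqrt2/c_0)^{-1}$.
\end{proof}

We recall the example from \cite{CDMMS}, which shows that only the constant in Theorem~\ref{thm:log} can be improved. By Kim's theorem \cite{Kim}, for large $n$ there is a triangle-free graph $F$ on $n$ vertices with independence number $\alpha=O(\sqrt{n\ln n})$. Let $G$ consist of $F$ and a new vertex $z$ adjacent to all others. The value $\frac12$ on the edges at $z$ gives $\tau^*(G)\le n/2$. Given a transversal $R$, delete from $F$ one end, other than $z$, of each edge of $R$. The remaining vertices are independent, so $\tau(G)\ge n-\alpha$. Hence $\tau^*(G)=\Theta(n)$ and $2\tau^*(G)-\tau(G)\le\alpha=O\big(\sqrt{\tau^*(G)\ln\tau^*(G)}\,\big)$.

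\section{Comparing $\tau_w^*$ and $\nu_w$}\label{sec:nu}

We finish with the companion inequality, which is not used above. The argument is that of Wang \cite{Wang}, adjusted to allow parallel edges.

\begin{theorem}[Krivelevich \cite{Kri}; Chapuy et al.\ \cite{CDMMS}]
For all $G$ and $w$, $\tau_w^*(G)\le2\nu_w(G)$.
\end{theorem}

\begin{proof}
Replace each edge $e$ by $w(e)$ parallel edges of weight $1$. Spreading an optimal fractional packing of $G$ evenly over the copies of each triangle gives a fractional packing $x$ of this multigraph with total $\nu_w^*(G)=\tau_w^*(G)$. Among the largest families $\cM$ of edge-disjoint triangles, which have size $\nu_w(G)$, choose one maximizing $x(\cM)$. Call the edges of its members \emph{packed}; every triangle has a packed edge. For $T\in\cM$, let $\cP_T$ consist of the triangles having exactly one packed edge, that edge being in $T$. Summing the constraints on $x$ over the packed edges gives
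\[2\tau_w^*(G)+\sum_{T\in\cM}\big(x(T)-x(\cP_T)\big)\le3|\cM|.\]
It therefore suffices to show that $x(\cP_T)\le1+x(T)$ for every $T\in\cM$.

By the choice of $\cM$, any two members of $\cP_T$ share an edge, and each has value at most $x(T)$. Let $T$ have edges $a=uv$, $b=us$ and $c=vs$. Suppose that $S,S'\in\cP_T$ contain $a$ and $b$ respectively, and let $z$ be the third vertex of $S$. The edge shared by $S$ and $S'$ is neither disjoint from $b$ nor parallel to it. So it is the $uz$-edge of $S$ if $z\ne s$, and the $vs$-edge of $S$ if $z=s$. It is thus determined by $S$ alone, and likewise by $S'$ alone, so it is the same edge $p_{ab}$ for all such pairs.

If the members of $\cP_T$ use at most two of $a,b,c$, it follows that they have a common edge, and $x(\cP_T)\le1$. Otherwise a member through $a$ contains the three distinct edges $a,p_{ab},p_{ac}$, so there is only one. All other members contain $p_{bc}$, and $x(\cP_T)\le x(T)+1$.
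\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK}
Ron Aharoni, Ron Holzman, and Michael Krivelevich.
\newblock On a theorem of Lov\'asz on covers in $r$-partite hypergraphs.
\newblock {\em Combinatorica}, 16:149--174, 1996.

\bibitem{AKS}
Mikl\'os Ajtai, J\'anos Koml\'os, and Endre Szemer\'edi.
\newblock A note on Ramsey numbers.
\newblock {\em J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{CDMMS}
Guillaume Chapuy, Matt DeVos, Jessica McDonald, Bojan Mohar, and Diego Scheide.
\newblock Packing triangles in weighted graphs.
\newblock {\em SIAM J. Discrete Math.}, 28:226--239, 2014. arXiv:1012.0372.

\bibitem{CGKK}
Jacob W. Cooper, Andrzej Grzesik, Adam Kabela, and Daniel Kr\'al'.
\newblock Packing and covering directed triangles asymptotically.
\newblock arXiv:1909.07120.

\bibitem{ES}
Paul Erd\H{o}s and George Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Math.}, 2:463--470, 1935.

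\bibitem{Hax}
Penny Haxell.
\newblock Packing and covering triangles in graphs.
\newblock {\em Discrete Math.}, 195:251--254, 1999.

\bibitem{Kim}
Jeong Han Kim.
\newblock The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\newblock {\em Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KLN}
Guy Kortsarz, Michael Langberg, and Zeev Nutov.
\newblock Approximating maximum subgraphs without short cycles.
\newblock {\em SIAM J. Discrete Math.}, 24:255--269, 2010.

\bibitem{Kri}
Michael Krivelevich.
\newblock On a conjecture of Tuza about packing and covering of triangles.
\newblock {\em Discrete Math.}, 142:281--286, 1995.

\bibitem{Tuza}
Zsolt Tuza.
\newblock A conjecture on triangles of graphs.
\newblock {\em Graphs Combin.}, 6:373--380, 1990.

\bibitem{Wang}
Sichen Wang.
\newblock A tight fractional version of generalized Tuza's conjecture.
\newblock arXiv:2609.35836, 2026.

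\bibitem{Third}
A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture.
\newblock Preprint, arXiv:2612.12882, 2026.

\end{thebibliography}

\end{document}
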